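\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\overline{tb}}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Arc index and Turaev genus]{Arc index and Turaev genus: a counterexample and a general bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Valle V\'ilchez and Lowrance conjectured that the crossing number, arc index, and Turaev genus of a non-split prime link satisfy $c+2-\alpha\geq 2g_T$. We disprove this conjecture with an infinite family of positive hyperbolic knots. We also prove that the inequality holds for every non-split link if the constant $2$ is replaced by $1/3$.
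\end{abstract}

\maketitle

\section{Introduction}

A \textit{grid diagram} is a link diagram made of horizontal and vertical segments, no two on the same line, in which every overcrossing is vertical. The \textit{arc index} $\alpha(L)$ of a link $L$ is the least number of vertical segments in a grid diagram of $L$. Equivalently, it is the least number of pages in an arc presentation of $L$ \cite{Cromwell}.

The arc index is closely tied to the crossing number $c(L)$. For a non-split prime link, the difference $c(L)+2-\alpha(L)$ is zero if $L$ is alternating, by work of Bae and Park \cite{BaePark}, and it is at least two otherwise, by work of Jin and Park \cite{JinPark}. Another invariant that vanishes exactly on alternating links comes from work of Turaev \cite{Turaev}. For a connected diagram $D$ with $c(D)$ crossings, let $|s_AD|$ and $|s_BD|$ be the numbers of circles in its all-$A$ and all-$B$ Kauffman states, and put
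\[g_T(D)=\tfrac12\bigl(c(D)+2-|s_AD|-|s_BD|\bigr).\]
The \textit{Turaev genus} $g_T(L)$ of a non-split link is the minimum of $g_T(D)$ over its diagrams. Del Valle V\'ilchez and Lowrance proposed the following comparison.

\begin{conjecture}[\cite{dVL}]\label{conj}
Every non-split prime link $L$ satisfies
\[c(L)+2-\alpha(L)\geq 2g_T(L).\]
\end{conjecture}

They computed the arc index of adequate links and deduced that these links satisfy the conjecture with equality. They also verified it for links of Turaev genus at most one, closed positive $3$-braids, torus links, most Kanenobu knots, and knots with up to twelve crossings. Our first result is that the conjecture is false.

\begin{theorem}\label{thm:counter}
There are infinitely many positive hyperbolic knots $K$ such that
\[g_T(K)=2\qquad\text{and}\qquad c(K)+2-\alpha(K)\leq 3.\]
\end{theorem}

Our second result is that the conjecture is true up to a constant factor. We know of no earlier bound on $g_T(L)$ in terms of $c(L)+2-\alpha(L)$ that holds for all non-split links.

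\begin{theorem}\label{thm:bound}
Every non-split link $L$ satisfies
\[c(L)+2-\alpha(L)\geq \tfrac13\, g_T(L).\]
\end{theorem}

The largest constant that can replace $2$ in Conjecture~\ref{conj} therefore lies between $1/3$ and $3/2$. We do not determine it, nor do we know whether the conjecture can fail by an arbitrarily large amount. The knots in Theorem~\ref{thm:counter} are explicit but very large, and we have not tried to minimize them.

The main step in Theorem~\ref{thm:counter} is to rule out Turaev genus one. The obstruction of Dasbach and Lowrance \cite{DL18} does not apply, because both extreme coefficients of the Jones polynomials of our knots are $\pm1$. Instead, we use results of Armond and Lowrance \cite{AL} and of Dasbach and Lowrance \cite{DL11,DL20} to show that a diagram of Turaev genus one would give a checkerboard graph of cycle rank eight with a single negative edge. Our knots have sixteen twist regions of very different lengths. This lets us read enough of the graph from the Jones polynomial to see that one negative edge does not suffice.

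For Theorem~\ref{thm:bound}, we follow the strategy that \cite{dVL} uses for adequate links: we construct Legendrian fronts for $L$ and its mirror separately and apply a theorem of Dynnikov and Prasolov \cite{DP}. The fronts of Ng \cite{Ng05} and K\'alm\'an \cite{Kalman} require an alternating or $A$-adequate diagram. We treat arbitrary diagrams by using Tamassia's network flow approach to rectilinear graph drawing \cite{Tamassia}.

Section~\ref{sec:pre} collects the results that we quote. In Section~\ref{sec:knots}, we construct the knots and estimate their arc index. In Section~\ref{sec:genus}, we compute their Turaev genus and prove Theorem~\ref{thm:counter}. Section~\ref{sec:bound} contains the proof of Theorem~\ref{thm:bound} and is independent of Sections~\ref{sec:knots} and~\ref{sec:genus}.

\section{Preliminaries}\label{sec:pre}

We write $c_\pm(D)$ for the numbers of positive and negative crossings of $D$, $w(D)$ for its writhe, and $L^*$ for the mirror of $L$. The $A$-resolution of a crossing is the one that turns left from the overstrand to the understrand. The signature $\sigma$ of the positive trefoil is $-2$.

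A connected diagram is \textit{prime} if every simple closed curve meeting it transversely in two points has no crossings on one side. It is \textit{twist-reduced} if, whenever a simple closed curve meets it only in two crossings and passes through opposite corners of each, the part of the diagram on one side of the curve is a chain of bigons joining those crossings.

\subsection{Arc index}
Rotating a grid diagram counterclockwise through $\pi/4$ produces a Legendrian front, whose cusps are the corners that now point left or right. The Thurston--Bennequin number of a front is its writhe minus half its number of cusps. Let $\tb(L)$ be the maximum of this number over all fronts of $L$.

\begin{theorem}[{\cite[Cor.~3]{DP}}]\label{thm:DP}
Every link satisfies $\alpha(L)=-\tb(L)-\tb(L^*)$.
\end{theorem}

Let $H^{i,j}$ denote Khovanov homology, so that a knot $K$ has Jones polynomial given by $(q+q^{-1})V_K(q^2)=\sum(-1)^iq^j\operatorname{rank}H^{i,j}(K)$.

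\begin{theorem}[\cite{Ng12}]\label{thm:Ng}
If $H^{i,j}(K)$ and $H^{i',j'}(K)$ are nonzero, then $\alpha(K)\geq (j-i)-(j'-i')$.
\end{theorem}

Record each crossing of $D$ by a chord in the all-$B$ state. The \textit{Lando graph} has a vertex for each chord with both ends on one circle, and two vertices are adjacent if the ends of their chords alternate along a circle. Let $X_D$ be the simplicial complex of independent sets of this graph.

\begin{theorem}[\cite{Khovanov,GMS}]\label{thm:GMS}
Let $D$ be a positive diagram of a knot $K$ with $c$ crossings. Then $H^{i,j}(K)=0$ unless $c-|s_AD|\leq j\leq 2c+|s_BD|$. At the lower end, the only nonzero group is $H^{0,\,c-|s_AD|}(K)\cong\Z$. At the upper end,
\[H^{i,\,2c+|s_BD|}(K)\cong\widetilde H^{\,c-1-i}(X_D).\]
\end{theorem}

\subsection{Turaev genus}
Changing one crossing of $D$ changes $g_T(D)$ by at most one, and $g_T(D)=0$ for a connected alternating diagram. We call an edge of a checkerboard graph \textit{positive} if the $A$-resolution of its crossing separates the two shaded corners, and \textit{negative} otherwise.

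\begin{definition}\label{def:aa}
A diagram is \textit{$A$-almost alternating} if it has a checkerboard graph with no loops and exactly one negative edge, such that every cycle through the negative edge has length at least four.
\end{definition}

The next theorem combines two results. Armond and Lowrance \cite{AL} proved that a link of Turaev genus one is related by mutations to an almost alternating link. Dasbach and Lowrance \cite{DL20} proved that every almost alternating link, or else its mirror, has an $A$-almost alternating diagram. Their definition allows loops, but a loop is a nugatory crossing, and untwisting it simply deletes it from the graph.

\begin{theorem}[\cite{AL,DL20}]\label{thm:aa}
If $K$ is a knot with $g_T(K)=1$, then a sequence of mutations turns $K$ into a knot $K'$ such that $K'$ or its mirror has an $A$-almost alternating diagram.
\end{theorem}

Mutation preserves the Jones and Kauffman polynomials \cite{Lickorish} and the signature of a knot \cite{CL}. We also need the following estimate.

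\begin{theorem}[{\cite[Prop.~5.3]{DL11}}]\label{thm:sig}
Every diagram $D$ of a knot $K$ satisfies
\[|s_AD|-c_+(D)-1\leq\sigma(K)\leq c_-(D)-|s_BD|+1.\]
\end{theorem}

\subsection{The Kauffman and Jones polynomials}
Write the Kauffman polynomial of a knot as $F_K=a^{-w(D)}\Lambda_D$, where $\Lambda_D=\sum u_{r,s}a^rz^s$. It satisfies $F_K(\sqrt{-1},z)=1$. The \textit{all-$A$ graph} $G_A$ of $D$ has a vertex for each circle of $s_AD$ and an edge for each crossing. The diagram is \textit{$A$-adequate} if $G_A$ has no loops.

\begin{theorem}[\cite{Th1,Th2}]\label{thm:Th}
If $D$ is connected and $u_{r,s}\neq0$, then $|r|+s\leq c(D)$. If $D$ is also $A$-adequate, then $\sum_r u_{r,\,c(D)-r}\,y^r$ is the specialization $T(G_A;y,0)$ of the Tutte polynomial.
\end{theorem}

Thistlethwaite writes $T(G_A;y,0)$ as a product of two factors, one for the edges of each sign in a checkerboard graph.

For the Jones polynomial we use an expansion over twist regions. It is the chain polynomial of Read and Whitehead \cite{RW} in the ribbon graph setting of \cite{DFKLS}; see also \cite{CK}. Put
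\[t=A^{-4},\qquad x=-t,\qquad d=-A^2-A^{-2},\qquad Q=d^2=2-x-x^{-1}.\]
Let $\G$ be a connected orientable ribbon graph with edge set $E$ and weights $m\colon E\to\Z$. For $R\subseteq E$, let $n(R)$ and $g(R)$ be the cycle rank and genus of the spanning ribbon subgraph with edge set $R$, and let $m(R)$ be its total weight. Define
\[\Phi_S=\sum_{R\subseteq S}(-1)^{|S\setminus R|}Q^{\,n(R)-g(R)},\qquad Z(\G,m)=\sum_{S\subseteq E}\Phi_S\,x^{m(S)}.\]
For an abstract graph we use the same formulas with $g(R)=0$. Then $\Phi_S$ is the flow polynomial of $S$. It vanishes if $S$ has a bridge and is unchanged by subdividing edges. It equals $Q-1$ for a cycle and $(Q-1)(Q-2)$ for a theta graph.

Suppose that a diagram $D$ is obtained from disjoint circles in the plane by attaching disjoint bands, where the band $e$ has $m(e)$ half-twists. A half-twist counts as positive if its $A$-resolution cuts the band. Capping the circles with disks and forgetting the twists gives an orientable ribbon graph $\G$. For example, a checkerboard graph is a plane ribbon graph of this kind, with weights $\pm1$.

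\begin{lemma}\label{lem:chain}
In this situation, the Jones polynomial of $D$ is
\[(-A^3)^{m(E)-w(D)}\,d^{-n(E)}\,Z(\G,m).\]
\end{lemma}

\begin{proof}
In the Kauffman bracket, a band with $k$ half-twists equals $(-A^3)^k$ times the sum of $x^k$ times a flat band and $(1-x^k)d^{-1}$ times a cut band. If the flat bands form the set $R$, then the resulting state has $|V(\G)|-|R|+2n(R)-2g(R)$ circles. Hence
\[\langle D\rangle=(-A^3)^{m(E)}d^{-n(E)}\sum_{R\subseteq E}Q^{\,n(R)-g(R)}\,x^{m(R)}\prod_{e\notin R}\bigl(1-x^{m(e)}\bigr).\]
Expand the products and multiply by $(-A^3)^{-w(D)}$.
\end{proof}

\section{A family of positive knots}\label{sec:knots}

Draw a circle $O$ in the plane, a $4$-cycle inside it, and a $4$-cycle outside it. Join the inner vertices to $O$ by \textit{spokes} $p_1,\dots,p_4$ and the outer vertices to $O$ by spokes $q_1,\dots,q_4$, meeting $O$ in the cyclic order
\[p_1,\ q_1,\ p_2,\ q_2,\ p_3,\ q_3,\ p_4,\ q_4,\]
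as in Figure~\ref{fig:wheels}. Replace the eight vertices by small circles and the sixteen edges by bands. The resulting ribbon graph $\G$ is the union of two plane wheels $W$ and $W'$, whose common hub is the disk capping $O$. Let $E$ be its edge set.

\begin{figure}[h]
\begin{tikzpicture}[scale=.8]
\draw[very thick,blue] (0,0) circle (2);
\draw[thick] (0,0) circle (1);
\draw[thick] (0,0) circle (3);
\foreach \k in {1,...,4}{
 \draw[thick] ({90*\k}:1) -- ({90*\k}:2);
 \fill ({90*\k}:1) circle (.11);
 \draw[thick] ({90*\k+45}:2) -- ({90*\k+45}:3);
 \fill ({90*\k+45}:3) circle (.11);
 \node at ({90*\k+15}:1.5) {$p_{\k}$};
 \node at ({90*\k+54}:2.5) {$q_{\k}$};
}
\node[blue] at (15:2.35) {$O$};
\end{tikzpicture}
\caption{The pattern for $D_\ell$. Each black vertex becomes a circle, and each black edge $e$ becomes a band with $\ell(e)$ half-twists.}
\label{fig:wheels}
\end{figure}

Two pairs $\{p_i,p_j\}$ and $\{q_k,q_l\}$ \textit{interlace} if they alternate around $O$. A cycle of $W$ and a cycle of $W'$ interlace if both pass through the hub and their pairs of spokes interlace.

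Fix weights $\ell\colon E\to\Z$ with the following two properties.
\begin{enumerate}
\item The weight $\ell(e)$ is odd exactly for the six edges that meet the rim vertex of $p_1$ or the rim vertex of $q_1$.
\item Listed in increasing order, the weights satisfy $\ell_1\geq2^{40}$ and $\ell_{i+1}\geq2^{40}\ell_i$ for $1\leq i\leq 15$.
\end{enumerate}
Give the band $e$ exactly $\ell(e)$ positive half-twists. Call the resulting diagram $D_\ell$ and its link $K_\ell$. In this section and the next, $c=c(D_\ell)=\ell(E)$.

\begin{proposition}\label{prop:basic}
The diagram $D_\ell$ is positive, and $K_\ell$ is a hyperbolic knot with $\sigma(K_\ell)=-8$ and $g_T(K_\ell)\leq2$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the surface formed by the nine disks and sixteen twisted bands. The odd edges form an edge cut, so every cycle has even weight and $\Sigma$ is orientable. With the boundary orientation, the Seifert state is the all-$A$ state. Thus $D_\ell$ is positive.

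The eight triangles through the hub form a basis of $H_1(\Sigma)$. Name them by their spokes and order them as
\[p_4p_1,\quad q_4q_1,\quad p_1p_2,\quad q_1q_2,\quad p_2p_3,\quad q_2q_3,\quad p_3p_4,\quad q_3q_4.\]
Two triangles have odd intersection number exactly when they interlace or share an odd spoke. The graph of odd intersections is therefore an $8$-cycle in the order above, together with chords from the first vertex to the third and from the second to the fourth. This graph has three perfect matchings. Hence the intersection form has odd Pfaffian, and $\partial\Sigma$ is connected.

Replacing every twist region by one crossing gives the closure of the braid $(\sigma_1^{-1}\sigma_2\sigma_3\sigma_4^{-1})^4$, whose checkerboard graphs are simple and $3$-connected. So $D_\ell$ is prime and twist-reduced. Futer and Purcell \cite{FP} proved that such a diagram represents a hyperbolic link if it has at least two twist regions and each has at least six crossings.

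The surface $\Sigma$ is a Murasugi sum of the checkerboard surfaces of two positive alternating diagrams. Write a class in $H_1(\Sigma)$ as an integer flow $z=z'+z''$, with $z'$ on $W$ and $z''$ on $W'$. The symmetrized Seifert form takes the value $-\sum_e\ell(e)z_e^2\pm2\,z'\cdot z''$ on $z$, and the intersection number satisfies
\[|z'\cdot z''|\leq\Bigl(\sum_i|z_{p_i}|\Bigr)\Bigl(\sum_k|z_{q_k}|\Bigr)\leq2\sum_ez_e^2.\]
The form is thus negative definite of rank eight.

Finally, the non-alternating edges of $D_\ell$ are the eight arcs into which the spokes cut $O$. They are alternately over at both ends and under at both ends. An arc of the first kind lies in an overpass of length two. Reroute this overpass the other way around $O$, so that it zigzags once over each of the five arcs not adjacent to it. The two adjacent arcs become alternating edges. Among the five arcs, only the second and fourth were under at both ends, and changing the new crossings on these two makes the diagram alternating. Hence $g_T(K_\ell)\leq2$.
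\end{proof}

\begin{proposition}\label{prop:arc}
We have $\alpha(K_\ell)\geq c-1$. The lowest and highest terms of the Jones polynomial of $K_\ell$ are $t^4$ and $(-1)^{c-1}t^{c+1}$.
\end{proposition}

\begin{proof}
The all-$A$ state has $9+\sum_e(\ell(e)-1)=c-7$ circles. The all-$B$ state is obtained by untwisting every band, and it has three circles. One runs along each rim, and the third runs along both sides of every spoke and one side of every rim edge. The vertices of the Lando graph are therefore the crossings in the spokes.

Number the spokes by $\Z/8$ around $O$. The third circle visits them in the order
\[\dots,\ k+1,\ k-1,\ k,\ k-2,\ k-1,\ k-3,\ \dots,\]
so chords in spokes $k$ and $k'$ alternate exactly when $k'=k\pm1$. Thus the Lando graph is an $8$-cycle in which each vertex has been replaced by several vertices with the same neighbors. Deleting one of two vertices with the same neighbors preserves the homotopy type of the independence complex \cite{Engstrom}. The independence complex of the $8$-cycle is homotopy equivalent to $S^2$ \cite{Kozlov}.

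By Theorem~\ref{thm:GMS}, the Khovanov homology in the two extreme gradings consists of $H^{0,7}\cong\Z$ and $H^{c-3,\,2c+3}\cong\Z$. This gives the two terms of the Jones polynomial, and Theorem~\ref{thm:Ng} gives $\alpha(K_\ell)\geq(c+6)-7$.
\end{proof}

\begin{proposition}\label{prop:kauffman}
If a knot has the same Kauffman polynomial as $K_\ell$, then each of its diagrams has at least $c-1$ positive crossings.
\end{proposition}

\begin{proof}
The all-$A$ graph of $D_\ell$ has two blocks, both subdivided wheels. For a $2$-connected graph $G$, the lowest term of $T(G;y,0)$ has degree one \cite{Crapo}. Theorem~\ref{thm:Th} now shows that the coefficient of $z^{c-2}$ in $\Lambda_{D_\ell}$ is a nonzero Laurent polynomial in $a$ with exponents between $-2$ and $2$. This coefficient vanishes at $a=\sqrt{-1}$, so it is divisible by $a^2+1$. Hence it has a term of exponent at most zero.

If $D$ is a diagram of a knot with the same Kauffman polynomial, then $\Lambda_D=a^{w(D)-c}\Lambda_{D_\ell}$ has a term $a^rz^{c-2}$ with $r\leq w(D)-c$. Theorem~\ref{thm:Th} gives $c-w(D)+c-2\leq c(D)$, which says that $2c_+(D)\geq2c-2$.
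\end{proof}

\section{The Turaev genus of $K_\ell$}\label{sec:genus}

In this section, we show that $g_T(K_\ell)\geq2$. We first translate the problem into a statement about weighted graphs, and then we prove that statement.

\subsection{Reduction to a weighted graph}

\begin{lemma}\label{lem:aa}
Let $D$ be an $A$-almost alternating diagram of a knot $K$, let $\nu=c_-(D)$, and let $b$ be the cycle rank of the checkerboard graph in Definition~\ref{def:aa}. The lowest term of $V_K$ is $(-1)^{\nu-1}t^k$, where
\[k=\tfrac12(b-3\nu+3)\qquad\text{and}\qquad k+\tfrac12\sigma(K)\in\{1-\nu,\,2-\nu\}.\]
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the graph and let $m$ be its weights $\pm1$. The total weight is $c(D)-2$, so Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:aaJones}
V_K=t^{-3(\nu-1)/2}\,d^{-b}\,Z(\Gamma_0,m).
\end{equation}
Let $S$ be a nonempty bridgeless set of edges. Every exponent of $x$ in $\Phi_Sx^{m(S)}$ is at least $m(S)-n(S)$. If $S$ avoids the negative edge, this number is the rank of $S$, which is positive because there are no loops. Otherwise it is the rank minus two, which is positive because $S$ contains a cycle of length at least four. So the lowest term of $Z(\Gamma_0,m)$ is $1$, and the lowest term of $V_K$ is $(-1)^bt^k$. Since $k$ is an integer, $b\equiv\nu-1\pmod 2$.

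We have $|s_AD|=|V(\Gamma_0)|-1=c(D)-b$. Also $|s_AD|+|s_BD|\geq c(D)$, because $g_T(D)\leq1$. Theorem~\ref{thm:sig} gives $|\sigma(K)-(\nu-b)|\leq1$, and therefore the integer $k+\sigma(K)/2$ lies between $1-\nu$ and $2-\nu$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $g_T(K_\ell)\leq1$, then there is a $3$-edge-connected graph $\Gamma$ of cycle rank eight with integer weights $m\geq-1$, at most one of them negative, such that
\begin{equation}\label{eq:main}
Z(\Gamma,m)=Z(\G,\ell).
\end{equation}
\end{proposition}

\begin{proof}
An alternating knot has a diagram whose number of crossings is the span of its Jones polynomial \cite{Lickorish}. This span is $c-3$ for $K_\ell$, so Proposition~\ref{prop:kauffman} shows that $K_\ell$ is not alternating. Hence $g_T(K_\ell)=1$. Let $K'$ be the mutant given by Theorem~\ref{thm:aa}. It has the same signature, Jones polynomial, and Kauffman polynomial as $K_\ell$.

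Suppose first that the mirror of $K'$ has an $A$-almost alternating diagram, with $\nu$ negative crossings. This mirror has signature $8$, and the lowest term of its Jones polynomial is $(-1)^{c-1}t^{-c-1}$. Lemma~\ref{lem:aa} gives $\nu\in\{c-2,c-1\}$ and $\nu\equiv c\pmod2$. Then $K'$ has a diagram with $c-2$ positive crossings, contrary to Proposition~\ref{prop:kauffman}.

So $K'$ itself has an $A$-almost alternating diagram. Its signature is $-8$ and the lowest term of its Jones polynomial is $t^4$. Now Lemma~\ref{lem:aa} gives $\nu\in\{1,2\}$ with $\nu$ odd. Thus $\nu=1$ and $b=8$, and \eqref{eq:aaJones} reads $V_{K'}=d^{-8}Z(\Gamma_0,m)$. Since $w(D_\ell)=\ell(E)$, Lemma~\ref{lem:chain} also gives $V_{K_\ell}=d^{-8}Z(\G,\ell)$.

Contract the bridges of $\Gamma_0$. In each series class, contract all but one edge and give the remaining edge the total weight of the class. A bridgeless set of edges is a union of series classes, so $Z$ does not change. The result is the required graph $\Gamma$.
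\end{proof}

\subsection{Recovering the twist regions}
Let $(\Gamma,m)$ be as in Proposition~\ref{prop:reduction}. Every vertex of $\Gamma$ has degree at least three, so $\Gamma$ has at most $21$ edges. A set of edges is \textit{even} if it has even degree at every vertex. The even sets form vector spaces $\mathcal Z(\Gamma)$ and $\mathcal Z(\G)$ of dimension eight over $\Z/2$.

\begin{lemma}\label{lem:two}
In both $\Gamma$ and $\G$, the value of $\Phi_S$ at $Q=2$ is $\pm1$ if $S$ is even and $0$ otherwise.
\end{lemma}

\begin{proof}
In $\Gamma$, the number of even subsets of $R$ is $2^{n(R)}$, and the claim follows by M\"obius inversion. In $\G$, the mod $2$ intersection form of the ribbon subgraph $R$ has rank $2g(R)$. It vanishes on pairs of cycles in the same wheel. So the pairing between the cycle spaces of $R\cap W$ and $R\cap W'$ has rank $g(R)$, and
\[2^{n(R)-g(R)}=\sum_{z\subseteq R,\ z\text{ even}}(-1)^{(z\cap W)\cdot(z\cap W')}.\]
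M\"obius inversion applies again.
\end{proof}

\begin{lemma}\label{lem:long}
The set $E$ can be identified with a set of edges of $\Gamma$ so that $z\mapsto z\cap E$ is a bijection $\mathcal Z(\Gamma)\to\mathcal Z(\G)$ and, for every $S\subseteq E$,
\begin{equation}\label{eq:block}
\sum_{S'\subseteq E(\Gamma),\ S'\cap E=S}\Phi_{S'}\,x^{m(S')}=\Phi_S\,x^{\ell(S)}.
\end{equation}
Here $\Phi_{S'}$ is computed in $\Gamma$ and $\Phi_S$ in $\G$.
\end{lemma}

\begin{proof}
Label the edges of $\G$ by $1,\dots,16$ in order of increasing weight. Then $\sum_{j<i}\ell_j\leq2^{-39}\ell_i$, and distinct subsets of $E$ have weights that differ by at least $2^{39}$.

\textbf{Step 1} (matching the even sets). The two sides of \eqref{eq:main} have fewer than $2^{22}$ terms in all. Call $m(S')$ or $\ell(S)$ the \textit{center} of the corresponding term. Every exponent of $x$ in a term is within $8$ of its center. List all the centers in increasing order, and break the list into groups at each gap larger than $16$. Different groups involve different powers of $x$, so \eqref{eq:main} holds group by group. Centers in one group differ by less than $2^{26}$, so each group has at most one term from $\G$.

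Set $x=\sqrt{-1}$, so that $Q=2$. By Lemma~\ref{lem:two}, each of the $256$ groups that contains an even set of $\G$ must also contain an even set of $\Gamma$. As $\Gamma$ has only $256$ even sets, we obtain a bijection $u\colon\mathcal Z(\Gamma)\to\mathcal Z(\G)$ with $u(\emptyset)=\emptyset$ and
\begin{equation}\label{eq:close}
|m(z)-\ell(u(z))|<2^{26}\qquad\text{for all }z\in\mathcal Z(\Gamma).
\end{equation}

\textbf{Step 2} (matching the edges). Give real functions on $\mathcal Z(\Gamma)$ the inner product $\langle f,h\rangle=2^{-8}\sum_zf(z)h(z)$. For an edge $e$ of $\Gamma$, let $\chi_e(z)$ be $-1$ if $e\in z$ and $1$ otherwise. These are distinct nontrivial characters, because $\Gamma$ is $3$-edge-connected. For $i\in E$, let $\psi_i(z)$ be $-1$ if $i\in u(z)$ and $1$ otherwise. Since $\G$ is $3$-edge-connected and $u$ is a bijection, the functions $\psi_i$ are orthonormal and have mean zero.

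For a nontrivial character $\chi$, put $m_\chi=m(e)$ if $\chi=\chi_e$, and $m_\chi=0$ if there is no such edge. We have $2m(z)=\sum_em(e)(1-\chi_e(z))$ and $2\ell(u(z))=\sum_i\ell_i(1-\psi_i(z))$. So \eqref{eq:close} implies
\begin{equation}\label{eq:fourier}
\Bigl|m_\chi-\sum_i\ell_i\langle\psi_i,\chi\rangle\Bigr|<2^{27}.
\end{equation}

We show by downward induction that each $\psi_i$ is a character. Suppose that $\psi_j$ is a character for all $j>i$, and that $\langle\psi_i,\chi\rangle<0$ for some character $\chi$. By orthogonality, $\chi$ is nontrivial and differs from every $\psi_j$ with $j>i$. Hence $\langle\psi_j,\chi\rangle=0$ for $j>i$. Also $\langle\psi_i,\chi\rangle\leq-2^{-8}$, so \eqref{eq:fourier} gives
\[m_\chi<2^{27}-2^{-8}\ell_i+2^{-39}\ell_i<-1,\]
which is impossible. Thus all Fourier coefficients of $\psi_i$ are nonnegative. Their sum is $\psi_i(\emptyset)=1$, and the sum of their squares is $1$. So one coefficient equals $1$ and the rest vanish, which completes the induction.

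By \eqref{eq:fourier}, $m_{\psi_i}$ is within $2^{27}$ of $\ell_i$. In particular it is nonzero, so $\psi_i=\chi_e$ for a unique edge $e$. Identify this edge with $i$. Then $u(z)=z\cap E$, and \eqref{eq:fourier} shows that every other edge has $|m(e)|<2^{27}$.

\textbf{Step 3} (separating the terms). Every $S'\subseteq E(\Gamma)$ now satisfies $|m(S')-\ell(S'\cap E)|<2^{32}$. Equation \eqref{eq:block} is the part of \eqref{eq:main} with exponents within $2^{33}$ of $\ell(S)$.
\end{proof}

\subsection{A tree with one negative edge}
Write $[v,v']$ for the path between two vertices of a tree. The following lemma supplies the final contradiction.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with real edge weights, and let the labels $p_1,\dots,p_4$, $q_1,\dots,q_4$ be placed at vertices of $T$, not necessarily distinct. Suppose that the following hold.
\begin{enumerate}
\item[(a)] The weight of $[p_i,p_j]\cap[q_k,q_l]$ is nonzero exactly when $\{p_i,p_j\}$ and $\{q_k,q_l\}$ interlace.
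\item[(b)] The edges that split the labels $p_i$ into two pairs have total weight zero.
\item[(c)] Distinct edges induce distinct partitions of the eight labels.
\end{enumerate}
Then at least two edges of $T$ have negative weight.
\end{lemma}

\begin{proof}
Delete two labels that are consecutive on $O$. The remaining six alternate around a hexagon. We claim that some negative edge separates the three remaining $p$'s and also separates the three remaining $q$'s.

Any edge that separates both triples cuts one label $p$ from the other two $p$'s, and one label $q$ from the other two $q$'s. Among the three antipodal pairs of the hexagon, at least one contains neither $p$ nor $q$. The four labels outside that antipodal pair form two pairs that do not interlace, and our edge lies on both of their paths. By (a), it belongs to an intersection of total weight zero. So if no edge separating both triples is negative, then all such edges have weight zero. This contradicts (a) for two interlacing pairs in the hexagon, and the claim follows.

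Suppose now that $T$ has exactly one negative edge $e$. It satisfies the claim for every choice of deleted labels. Hence each of the components $T_1$ and $T_2$ of $T-e$ contains two $p$'s and two $q$'s. By (a), the two $p$'s in either component do not interlace the two $q$'s in the other.

If $T_1$ contained $p_1$ and $p_3$, then the $q$'s would be split as $\{q_1,q_2\}$ and $\{q_3,q_4\}$. Both of these pairs interlace $\{p_2,p_4\}$, which is impossible. So, after a rotation of the labels, we may assume that $p_1,p_2\in T_1$. It follows that $q_1\in T_1$ and $q_3\in T_2$. After the reflection that fixes $q_1$ and $q_3$, if necessary, we have
\[p_1,q_1,p_2,q_2\in T_1\qquad\text{and}\qquad p_3,q_3,p_4,q_4\in T_2.\]

All edges that split the $p$'s into two pairs do so in the same way. By (b), some edge $e'$ of positive weight separates $\{p_1,p_2\}$ from $\{p_3,p_4\}$. The half-turn of the labels exchanges the two lists above, so we may assume that $e'$ lies in $T_1$. Consider the side of $e'$ that contains $p_1$ and $p_2$. It contains neither $q_3$ nor $q_4$. By (c), it does not contain both $q_1$ and $q_2$. It contains at least one of them, because (a) forces $[p_1,p_2]$ to meet $[q_1,q_2]$.

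Therefore $e'$ lies in $[p_1,p_3]\cap[q_1,q_2]$. This path is contained in $T_1$, which has no negative edge, so its weight is positive. But $\{p_1,p_3\}$ and $\{q_1,q_2\}$ do not interlace, contrary to (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proposition}\label{prop:genus}
We have $g_T(K_\ell)=2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:basic}, it suffices to rule out $g_T(K_\ell)\leq1$. In that case we have a weighted graph $(\Gamma,m)$ as in Proposition~\ref{prop:reduction} and Lemma~\ref{lem:long}. Call the edges of $\Gamma$ outside $E$ \textit{short}.

Since $z\mapsto z\cap E$ is injective, the short edges form a forest. Contracting this forest gives a connected graph with the same cycle space as $\G$. Wheels are $3$-connected, so by Whitney's theorem \cite{Whitney} this graph consists of $W$ and $W'$ joined at a single vertex $v$. Let $T$ be the tree of short edges that contracts to $v$.

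Each cycle $\gamma$ of $\G$ extends by short edges to a unique cycle $\hat\gamma$ of $\Gamma$. This is the only bridgeless set $S'$ with $S'\cap E=\gamma$, so \eqref{eq:block} gives
\begin{equation}\label{eq:length}
m(\hat\gamma)=\ell(\gamma).
\end{equation}

Next let $\gamma\subseteq W$ and $\gamma'\subseteq W'$ be cycles. The intersection $\hat\gamma\cap\hat\gamma'$ is a path in $T$, possibly empty or a single vertex. Let $h$ be its weight. We apply \eqref{eq:block} to $S=\gamma\cup\gamma'$ and divide by $(Q-1)x^{\ell(S)}$, using \eqref{eq:length}. If the path has an edge, then two sets contribute on the left: the cycle $\hat\gamma\mathbin{\triangle}\hat\gamma'$ and the theta graph $\hat\gamma\cup\hat\gamma'$. The left side becomes $x^{-2h}+(Q-2)x^{-h}$. If the path has no edge, then $h=0$ and the left side becomes $Q-1$, so the same formula holds. On the right, $\Phi_S=Q^{2-g(S)}-2Q+1$, where $g(S)$ is $1$ if the cycles interlace and $0$ otherwise. Hence
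\[x^{-2h}-x^{1-h}-x^{-1-h}=
\begin{cases}
-1&\text{if $\gamma$ and $\gamma'$ interlace,}\\
1-x-x^{-1}&\text{otherwise.}
\end{cases}\]
Applying $(x\,\frac{d}{dx})^2$ at $x=1$ turns the left side into $2h^2-2$. We conclude that $h=\pm1$ if the cycles interlace and $h=0$ otherwise.

Every rim vertex is avoided by some triangle through the hub, and that triangle interlaces a cycle of the other wheel. Since interlacing cycles have $h\neq0$, they both pass through $v$. Thus $v$ is the hub of both wheels. Label the vertices of $T$ by the spokes that end there. We have just proved condition (a) of Lemma~\ref{lem:tree}. Condition (c) holds because two edges inducing the same partition would form an edge cut of $\Gamma$.

For condition (b), let $\gamma_{ij}$ be the cycle of $W$ that leaves the hub along $p_i$, follows the rim in the direction of increasing index, and returns along $p_j$. The pairs $\{\gamma_{13},\gamma_{24}\}$ and $\{\gamma_{14},\gamma_{23}\}$ use the same edges with the same multiplicities, and they pass through each rim vertex in the same ways. So their extensions use the same edges of $\Gamma$ outside $T$, with multiplicity. Writing $m_{ij}$ for the weight of $[p_i,p_j]$, we deduce from \eqref{eq:length} that $m_{13}+m_{24}=m_{14}+m_{23}$. Rotating the indices gives $m_{13}+m_{24}=m_{12}+m_{34}$. If some edge of $T$ separates $\{p_i,p_j\}$ from $\{p_k,p_l\}$, then the total weight of all such edges is
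\[\tfrac12(m_{ik}+m_{jl}-m_{ij}-m_{kl})=0.\]
This proves (b). Lemma~\ref{lem:tree} now gives two negative edges in $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Propositions~\ref{prop:basic} and~\ref{prop:genus}, $K_\ell$ is a positive hyperbolic knot of Turaev genus two. Since $c(K_\ell)\leq c$, Proposition~\ref{prop:arc} gives $c(K_\ell)+2-\alpha(K_\ell)\leq3$. The span of the Jones polynomial is $c-3$, so varying $\ell$ produces infinitely many knots. Hyperbolic knots are prime, and hence each of them violates Conjecture~\ref{conj}.
\end{proof}

\section{A bound for all non-split links}\label{sec:bound}

In this section, $D$ is a connected diagram in the plane with at least one crossing. We regard it as a $4$-valent graph.

\subsection{Fronts from arbitrary diagrams}
An orientation $o$ of the edges of $D$ is \textit{balanced} if two edges enter each crossing. A crossing is \textit{ordinary} for $o$ if the two entering edges are adjacent. Exactly one resolution respects $o$ at an ordinary crossing, and both resolutions do at any other crossing. Let $s_A(o)$ be the state that respects $o$ and uses the $A$-resolution whenever there is a choice. Define $s_B(o)$ in the same way with the $B$-resolution. For a state $s$ with oriented circles, let $\rot s$ be the number of counterclockwise circles minus the number of clockwise circles.

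Isotope $D$ in the plane to a grid diagram. For an oriented edge $e$, let $r(e)$ be the number of left turns minus the number of right turns along $e$. Let $\tau(e)$ be $1$ if $e$ runs from an undercrossing to an overcrossing, $-1$ if it runs from an overcrossing to an undercrossing, and $0$ otherwise. Both functions change sign when $e$ is reversed, and $r(e)\equiv\tau(e)\pmod2$.

For every balanced orientation $o$, we have
\begin{equation}\label{eq:rot}
4\rot s_A(o)=\sum_{e\in o}\bigl(r(e)+\tau(e)\bigr),\qquad
4\rot s_B(o)=\sum_{e\in o}\bigl(r(e)-\tau(e)\bigr).
\end{equation}
To see this, write $\tau(e)$ as a sum of contributions $\pm\frac12$ from the two ends of $e$. An ordinary crossing contributes $0$ to $\sum\tau$, and its resolution makes one left turn and one right turn. A crossing where both entering edges are over contributes $2$, and its $A$-resolution makes two left turns. A crossing where both are under contributes $-2$, and its $A$-resolution makes two right turns. The $B$-resolution turns the opposite way in the last two cases. Both formulas follow by adding up the turns of each circle.

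\begin{proposition}\label{prop:front}
If $D$ is a diagram of $L$, then
\[\tb(L)\geq w(D)-\max_o\,\rot s_A(o),\]
where $o$ ranges over the balanced orientations of $D$. Consequently,
\[\alpha(L)\leq\max_o\,\rot s_A(o)+\max_{o'}\,\rot s_B(o').\]
\end{proposition}

\begin{proof}
Given an integer-valued function $\theta$ on the crossings, put
\[r_\theta(e)=r(e)+2\theta(\operatorname{head}e)-2\theta(\operatorname{tail}e).\]
The functions $r_\theta$ and $r$ have the same sum around each face. Tamassia \cite{Tamassia} proved that any assignment of right-angled bends to the edges of a connected plane graph of degree at most four, together with angles at its vertices, is realized by a rectilinear drawing, provided that the total turning around each face is correct. Hence $D$ has a rectilinear drawing in which each edge $e$ has $|r_\theta(e)|$ bends, all in the direction given by the sign of $r_\theta(e)$. Since $r_\theta\equiv r\pmod 2$, the overstrands are all parallel. After a rotation and a small perturbation, the drawing is a grid diagram.

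The cusps of its front are the left turns from horizontal to vertical and the right turns from vertical to horizontal. So the edge $e$ carries $\frac12|r_\theta(e)+\tau(e)|$ cusps, and
\[\tb(L)\geq w(D)-\tfrac14\min_\theta\sum_e|r_\theta(e)+\tau(e)|.\]

The numbers $\frac12(r(e)+\tau(e))$ are integers and the incidence matrix of a directed graph is totally unimodular. So the minimum is unchanged if $\theta$ is allowed to be real. By linear programming duality, it equals the maximum of $\sum_e\phi(e)(r(e)+\tau(e))$ over circulations $\phi$ with $|\phi(e)|\leq1$. Because $D$ is $4$-valent, the functions $\frac12(\phi+1)$ form a flow polytope with integer demands. The maximum is therefore attained when $\phi$ takes values $\pm1$, that is, at a balanced orientation. Now \eqref{eq:rot} gives the first inequality. The second follows by applying the first to $D$ and its mirror and using Theorem~\ref{thm:DP}.
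\end{proof}

\subsection{Comparing two orientations}
Let $o$ and $o'$ be balanced orientations. Put $s=s_A(o)$, $s'=s_B(o')$, and
\[\Delta=c(D)+2-\rot s-\rot s'.\]
Color an edge \textit{red} if $o$ and $o'$ agree on it and \textit{blue} otherwise, and orient all edges by $o$. At each crossing, equally many edges of each color enter and leave.

Where four red edges meet, resolve the crossing so as to respect $o$, choosing two right turns if there is a choice. The red edges then form disjoint oriented simple closed curves. For such a curve $C$, let $\lambda_C$ count the crossings where $C$ turns left and let $\mu_C$ count those where it goes straight. Let $\varepsilon_C$ be $1$ if $C$ is counterclockwise and $-1$ otherwise. A push-off of $C$ to its right meets $D$ in $2\lambda_C+\mu_C$ points. In particular, $\mu_C$ is even.

Call an end of a blue edge \textit{bad} if it is a tail at an overcrossing or a head at an undercrossing. A crossing where a red curve goes straight has exactly one bad end. Every other crossing has an even number of bad ends, and we let $2\beta$ be their total number at these other crossings.

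\begin{lemma}\label{lem:count}
We have
\begin{align}
\Delta&=2+\beta+\sum_C(\lambda_C+\mu_C-2\varepsilon_C),\label{eq:Delta}\\
2g_T(D)&\leq\Delta+\beta+\sum_C(\lambda_C+2\mu_C).\label{eq:genus}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:rot},
\[2(\rot s+\rot s')=\sum_{e\text{ red}}r(e)+\sum_{e\text{ blue}}\tau(e).\]
A red curve $C$ with $|C|$ edges turns right at $|C|-\lambda_C-\mu_C$ crossings, and its total turning is $4\varepsilon_C$ right angles. Hence
\[\sum_{e\in C}r(e)=|C|+4\varepsilon_C-2\lambda_C-\mu_C.\]
For a blue edge, $\tau(e)$ is $1$ minus its number of bad ends. There are $2c(D)$ edges and $2\beta+\sum_C\mu_C$ bad ends, and \eqref{eq:Delta} follows.

Let $N$ be the number of $B$-resolutions in $s$ plus the number of $A$-resolutions in $s'$. Changing a resolution changes the number of circles by one. So $|s_AD|+|s_BD|\geq\rot s+\rot s'-N$, which says that $2g_T(D)\leq\Delta+N$. We prove $N\leq\beta+\sum_C(\lambda_C+2\mu_C)$ one crossing at a time.

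\textbf{Case 1} (all four edges have the same color). If the crossing is not ordinary, it contributes $0$ to $N$. If it is ordinary, then $s$ and $s'$ resolve it in the same way, so it contributes $1$. In that case it has a red left turn or two bad ends.

\textbf{Case 2} (a red curve goes straight). The crossing contributes at most $2$.

\textbf{Case 3} (two adjacent edges are red and two are blue). The crossing is ordinary for exactly one of $o$ and $o'$, so it contributes at most $1$. That orientation forces the resolution that follows the red curve. We must show that the contribution is $0$ when the red curve turns right and there are no bad ends. In that situation the entering blue edge is over. If the entering red edge is also over, then the crossing is ordinary for $o'$, and the right turn is the $B$-resolution. If it is under, then the crossing is ordinary for $o$, and the right turn is the $A$-resolution. Either way, $s$ has an $A$-resolution and $s'$ has a $B$-resolution.
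\end{proof}

Call a red curve \textit{exceptional} if it is counterclockwise and $\lambda_C+\mu_C\leq2$.

\begin{lemma}\label{lem:exceptional}
Suppose that $D$ is prime and twist-reduced with no nugatory crossings, that its bigons are alternating, and that its unbounded face is not a bigon. Among the pairs $(o,o')$ that maximize $\rot s_A(o)$ and $\rot s_B(o')$, choose one with the fewest red edges. Then at most one red curve is exceptional.
\end{lemma}

\begin{proof}
First, no bigon has both edges red and oriented counterclockwise around it. Around such a bigon we would have $\sum r=2$ and $\sum\tau=\pm2$. By \eqref{eq:rot}, reversing its two edges in one of $o$ and $o'$ would preserve both maxima and reduce the number of red edges. It follows that a counterclockwise red curve cannot lie in a chain of bigons, since it would be the boundary of a subchain.

Let $C$ be exceptional. Since $\mu_C$ is even, either $2\lambda_C+\mu_C\leq2$ or $(\lambda_C,\mu_C)=(2,0)$. In the first case, the outer push-off of $C$ meets $D$ at most twice. By primeness, at most one edge lies outside $C$, and that edge is not a loop.

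In the second case, move the push-off onto the two crossings where $C$ turns left. It then passes through opposite corners of each, so one of its sides is a chain of bigons. This is not the side containing $C$, by the first paragraph. Hence the edges outside $C$ form a chain of bigons.

In both cases, no counterclockwise red curve lies outside $C$. Two exceptional curves would thus each lie inside the other, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

\begin{proof}
We use induction on $c(L)$. Both sides vanish for the unknot and the Hopf link, so assume that $L$ is neither.

Suppose that some minimal diagram of $L$ is not prime. Then $L=L_1\#L_2$, where $L_1$ and $L_2$ are non-split, have smaller crossing number than $L$, and satisfy $c(L)\geq c(L_1)+c(L_2)$. We have $\alpha(L)=\alpha(L_1)+\alpha(L_2)-2$ by \cite{Cromwell}, and $g_T(L)\leq g_T(L_1)+g_T(L_2)$. The result for $L$ follows by induction.

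Otherwise, let $D$ be a minimal diagram with as many bigons as possible. It is prime, it has no nugatory crossings, and its bigons are alternating. It is also twist-reduced. Indeed, flypes can gather parallel edges of a checkerboard graph into one twist region, and this would create a new bigon. Since $c(D)>2$, some face is not a bigon, and we make it the unbounded face. Choose $o$ and $o'$ as in Lemma~\ref{lem:exceptional}. Proposition~\ref{prop:front} gives $\Delta\leq c(L)+2-\alpha(L)$.

By Lemma~\ref{lem:count},
\begin{align*}
6\Delta-2g_T(D)&\geq5\Delta-\beta-\sum_C(\lambda_C+2\mu_C)\\
&=10+4\beta+\sum_C(4\lambda_C+3\mu_C-10\varepsilon_C).
\end{align*}
A clockwise curve contributes a positive amount to the sum. A counterclockwise curve that is not exceptional has $\lambda_C+\mu_C\geq3$ with $\mu_C$ even, so $4\lambda_C+3\mu_C\geq10$. There is at most one exceptional curve, and it contributes at least $-10$. Therefore
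\[g_T(L)\leq g_T(D)\leq3\Delta\leq3\bigl(c(L)+2-\alpha(L)\bigr).\qedhere\]
\end{proof}

\end{document}
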